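\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}
\newtheorem{stp}[thm]{Setup}
\newtheorem{smr}[thm]{Summary}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{thm}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ee}{\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Tor}{Tor}
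\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title{Golod ideals in linkage classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Somasundaram asked whether every unmixed ideal in a Gorenstein local
  ring can be linked, by complete intersections, to a Golod ideal; he
  showed that it can in heights $1$ and $2$. We prove that the answer
  is yes in height $3$ and no in every greater height. The obstruction
  is multiplicative: in the Tor algebra of a licci ideal of grade $c$
  there are $\lfloor c/2\rfloor$ elements of positive degree with
  nonzero product.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $Q$ be a local ring with maximal ideal $\mfm$ and residue field
$\kk$. For a proper ideal $I$, the Poincar\'e series of $\kk$ over
$Q/I$ obeys the coefficientwise inequality
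\begin{equation*}
  \operatorname{P}^{Q/I}_{\kk}(z) \ \preccurlyeq \
  \frac{\operatorname{P}^{Q}_{\kk}(z)}
  {1-z\bigl(\operatorname{P}^{Q}_{Q/I}(z)-1\bigr)}\:,
\end{equation*}
and $I$ is called \emph{Golod} if equality holds. When $Q$ is regular
and $I\subseteq\mfm^2$, this means that $Q/I$ is a Golod ring. For a
Golod ideal, all products of elements of positive degree in the
algebra $\Tor^Q(Q/I,\kk)$ vanish. For a complete intersection ideal,
in contrast, this algebra is an exterior algebra.

Linkage can connect these two extremes. Christensen, Veliche, and
Weyman \cite{CVW} proved that the linkage class of a grade $3$ perfect
ideal in a regular local ring contains an ideal that defines a
complete intersection or a Golod ring. Their method, which builds on
work of Avramov, Kustin, and Miller \cite{AKM}, is to select the
linking sequence according to the products in the Tor algebra, to read
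off products on the other side of the link, and to descend.
Somasundaram \cite{Som} recently showed that, in a Gorenstein local
ring, every unmixed ideal of height at least $2$ is \emph{Gorenstein}
linked to a Golod ideal, and that in heights $1$ and $2$ a Golod ideal
can be reached by complete intersection links. He asked whether
complete intersection links suffice in every height. We answer this
question. From here on, linkage means linkage by complete
intersections, and an ideal is \emph{licci} if it is linked to a
complete intersection.

\begin{thm}
  \label{thm:A}
  Let $Q$ be a noetherian local ring and $I\subset Q$ a licci ideal of
  grade $c\ge 2$. With $\A=\Tor^Q(Q/I,\kk)$ and $p=\lfloor c/2\rfloor$
  one has
  \begin{equation*}
    (\A_1)^p \ne 0 \qquad\text{or}\qquad
    (\A_1)^{p-1}\cdot\A_{c-p+1}\ne 0\:.
  \end{equation*}
  In particular, a complete intersection ideal of grade at least $4$
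  is not linked to any Golod ideal.
\end{thm}

The descent in \cite{CVW} is steered by the classification of Tor
algebras in grade $3$, and no such classification is available in
higher grade. We steer it instead by a weight of a Kac--Moody algebra.
The use of these weights in linkage is due to Guerrieri, Ni, and
Weyman \cite{GNW1,GNW2}. They encode the weights as pairs of
partitions that satisfy a quadratic equation. In grade $3$ and
characteristic $0$ they show that these pairs classify licci ideals up
to deformation and determine the products in the Tor algebra. In
higher grade they develop the combinatorics and conjecture its
relation to licci ideals. We prove the part of that relation that we
need, over any local ring. The main new ingredient is a quadratic
inequality for the multidegrees of the Tor algebra,
Theorem~\ref{thm:bound}, which is reminiscent of Kostant's work
\cite{Kos} on Lie algebra homology. It decides which monomials in
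suitable generators of $\A_1$ vanish.

\begin{equation*}
  \ast \ \ \ast \ \ \ast
\end{equation*}
Theorem~\ref{thm:A} places no obstruction in grade $3$, and in fact
there is none. The next result requires neither that the ring is
regular nor that the ideal is perfect, and it makes no exception for
licci ideals.

\begin{thm}
  \label{thm:B}
  Every unmixed ideal $I$ of height $3$ in a Gorenstein local ring is
  evenly linked to a Golod ideal. Specifically, for every regular
  sequence $r_1,r_2,r_3$ in $I\cap\mfm^2$ one can take the sum of
  $(r_1^2+r_3^2)(r_2^2+r_3^2)I$ and the ideal generated by
  \begin{equation*}
    r_1^2(r_1^2+r_1r_3+r_3^2)\,,\quad r_2^2(r_2^2+r_2r_3+r_3^2)\,,\quad
    r_1^2(r_2^2+r_3^2)\,,\quad r_2^2(r_1^2+r_3^2)\:.
  \end{equation*}
\end{thm}

\noindent
The construction is patterned on the licci ideals with five generators
and type $2$ studied by Celikbas, Laxmi, Kra\'skiewicz, and Weyman
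\cite{CLKW}.

Section~\ref{sec:prelim} collects standard facts about links and Tor
algebras. Section~\ref{sec:weights} states two propositions that
attach Tor algebras to weights; they are proved in the Appendix.
Theorem~\ref{thm:A} is derived from them in Section~\ref{sec:licci},
and Theorem~\ref{thm:B} is proved, independently, in
Section~\ref{sec:three}. Section~\ref{sec:summary} records the answer
to Somasundaram's question and a problem that remains.

\section{Links and products in homology}
\label{sec:prelim}

\noindent
All rings are commutative and noetherian, and $(Q,\mfm,\kk)$ is a
local ring. The unit ideal has infinite grade. Proper ideals $I$ and
$I'$ of $Q$ are \emph{directly linked} if $I=(\bx):I'$ and
$I'=(\bx):I$ hold for a regular sequence $\bx$ in $I\cap I'$; the
length of $\bx$ is then the grade of both ideals. Ideals joined by a
finite chain of direct links are \emph{linked}.

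\begin{ipg}
  \label{golod}
  If $I\subset Q$ is Golod, then products of elements of positive
  degree in $\Tor^Q(Q/I,\kk)$ vanish. Conversely, let $K$ be the
  acyclic closure of $\kk$ over $Q$, and let $\mathcal{H}$ be a
  homogeneous basis for the homology of $K/IK$ in positive degrees. A
  \emph{trivial Massey operation} is a map $\theta$ from nonempty
  finite sequences in $\mathcal{H}$ to $K/IK$ such that $\theta(h)$ is
  a cycle representing $h$ and
  \begin{equation}
    \label{eq:massey}
    \partial\theta(h_1,\ldots,h_n) \:=\: \sum_{i=1}^{n-1}
    \overline{\theta(h_1,\ldots,h_i)}\,\theta(h_{i+1},\ldots,h_n)\:,
  \end{equation}
  where $\bar a=(-1)^{|a|+1}a$. If such an operation exists with
  values in $\mfm(K/IK)$, then $I$ is Golod. For these facts see
  \cite{Avr,Gul,Lev}.
\end{ipg}

\begin{ipg}
  \label{triple}
  Fix $c\ge 2$. A \emph{linked triple} $(\bx;I,I')$ in a ring $R$
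  consists of a sequence $\bx=x_1,\ldots,x_c$ with $\grade(\bx)\ge c$
  and ideals $I$ and $I'$, not necessarily proper, with
  \begin{equation*}
    I=(\bx):I'\,,\quad I'=(\bx):I\,,\quad \pd_R R/I\le c\,,
    \quad\text{and}\quad \pd_R R/I'\le c\:.
  \end{equation*}
  We need two facts.

  (a) If $R$ is regular, $\grade(\bx)\ge c$, and $I\supseteq(\bx)$
  has $\pd_RR/I\le c$, then $(\bx;I,(\bx):I)$ is a linked triple; see
  Peskine and Szpiro \cite{PS}.

  (b) Let $(\bx;I,I')$ be a linked triple and $R\to R_1$ a ring
  homomorphism with $\grade(\bx R_1)\ge c$. Then $(\bx;IR_1,I'R_1)$ is
  a linked triple, and every homomorphism from $R_1$ to a field $\kk$
  induces an isomorphism of algebras
  \begin{equation*}
    \Tor^R(R/I,\kk)\:\cong\:\Tor^{R_1}(R_1/IR_1,\kk)\:.
  \end{equation*}
  Indeed, by the acyclicity lemma, projective resolutions of length at
  most $c$ of $R/(\bx)$, $R/I$, and $R/I'$ stay acyclic after
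  tensoring with $R_1$. This gives the isomorphism. It also shows that
  the map $\Ext^c_R(R/I,R)\to\Ext^c_R(R/(\bx),R)\cong R/(\bx)$, whose
  image is $((\bx):I)/(\bx)$, commutes with this base change, and
  likewise for $I'$. Compare Huneke and Ulrich \cite[Sec.~2]{HU}.
\end{ipg}

\begin{ipg}
  \label{les}
  Let $(\bx;I,I')$ be a linked triple in $R$ and $R\to\kk$ a
  homomorphism to a field that sends $\bx$ to $0$. Set
  \begin{equation*}
    \Lambda=\Tor^R(R/(\bx),\kk)\,,\quad \A=\Tor^R(R/I,\kk)\,,
    \quad\text{and}\quad \A'=\Tor^R(R/I',\kk)\:;
  \end{equation*}
  here $\Lambda$ is the exterior algebra on the classes of
  $x_1,\ldots,x_c$. The inclusion of $I'/(\bx)$ into $R/(\bx)$ is
  obtained by applying $\Ext^c_R(-,R)$ to $R/(\bx)\to R/I$. As
  $\Ext^i_R(R/I,R)$ vanishes for $i\ne c$, one has
  $\Tor^R_i(I'/(\bx),\kk)\cong(\A_{c-i})^*$, and there is an exact
  sequence
  \begin{equation}
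    \label{eq:les}
    (\A_{c-i})^*\lra\Lambda_i\lra\A'_i
    \overset{\eth}{\lra}(\A_{c-i+1})^*\:;
  \end{equation}
  cf.~\cite[Sec.~1]{AKM}. Under the duality
  $\Lambda_i\cong(\Lambda_{c-i})^*$, the first map is the transpose of
  $\Lambda_{c-i}\to\A_{c-i}$. Hence the kernels of $\Lambda\to\A$ and
  $\Lambda\to\A'$ are orthogonal complements for the pairings
  $\Lambda_i\times\Lambda_{c-i}\to\Lambda_c$. Moreover, $\eth$ is
  $\Lambda$-linear up to sign, where $\Lambda$ acts on $\A^*$ by the
  transposes of the multiplications on $\A$. To see this, let the
  Koszul complex on $\bx$ act on a DG algebra resolution $F$ of $R/I$,
  and thereby on $\Hom_R(F,R)$.
\end{ipg}

\begin{ipg}
  \label{bdl}
  Let $R$ be a ring, $I$ an ideal, and $g_1,g_2,r$ a regular sequence
  with $\bg=g_1,g_2$ in $I$. For the \emph{basic double link}
  $J=(\bg)+rI$, see \cite{LR}, there are exact sequences
  \begin{gather}
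    \label{eq:bdl1}
    0\lra R/I\overset{r}{\lra}R/J\lra R/(\bg,r)\lra 0\:,\\
    \label{eq:bdl2}
    0\lra r(\bg)\lra(\bg)\oplus rI\lra J\lra 0\:.
  \end{gather}
  Assume that $R$ is Gorenstein local and $I$ is proper. By
  \eqref{eq:bdl1} the ideal $I$ is unmixed of height $3$ if and only
  if $J$ is so. In that case $I$ and $J$ are linked in two steps: for
  $s\in\mfm I$ regular modulo $(\bg)$, the nonzero modules $I/(\bg,s)$
  and $J/(\bg,rs)$ are isomorphic, whence $(\bg,s):I=(\bg,rs):J$.
\end{ipg}

\section{Tor algebras attached to weights}
\label{sec:weights}

\begin{stp}
  \label{stp:graph}
  Fix integers $c\ge 2$ and $t\ge 1$, and write $[n]=\{1,\ldots,n\}$.
  Let $\Gamma$ be the tree that is the union of the two paths
  \begin{equation*}
    1,\,2,\ldots,\,c-1,\,y_1,\ldots,\,y_t \qquad\text{and}\qquad
    1,\,2,\ldots,\,c-1,\,z_1,\ldots,\,z_t\:;
  \end{equation*}
  we call them the $y$-path and the $z$-path. Consider the Kac--Moody
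  algebra with diagram $\Gamma$; see \cite{Kac}. Its simple roots
  $\alpha_\gamma$ have $(\alpha_\gamma,\alpha_\gamma)=2$, and its Weyl
  group $W$ is generated by the reflections $s_\gamma$. For $m$ in the
  root lattice, $m_\gamma$ is the coefficient of $\alpha_\gamma$ in
  $m$. Let $\omega$ be the fundamental weight of the vertex $1$.

  Starting from $\ee_1=\omega$, subtract the simple roots along the
  $y$-path one at a time to get weights $\ee_1,\ldots,\ee_{c+t}$. The
  reflections along this path generate a symmetric group $\Sym$ that
  permutes the $\ee_i$. The $z$-path similarly gives weights
  $\ee'_1,\ldots,\ee'_{c+t}$, and one has $\ee'_i=\ee_i$ for $i\le c$.
  Exchanging the two paths exchanges primed and unprimed symbols.
  Every statement below thus has a \emph{mirror image}, which we use
  freely.
\end{stp}

\begin{ipg}
  \label{num}
  Let $\xi\in W\omega$ and set $\nu=\omega-\xi$. The coefficients
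  $\nu_\gamma$ are non-negative, and we call their sum the
  \emph{depth} of $\xi$. If $\xi\ne\omega$, then $\nu_1\ge 1$, and
  $(\xi,\alpha_\gamma)<0$ holds for some $\gamma$. Put
  \begin{equation*}
    k=\nu_{z_1}\,,\quad k'=\nu_{y_1}\,,\quad
    \mu_j=\nu_{z_j}-\nu_{z_{j+1}}\,,\quad
    \mu'_j=\nu_{y_j}-\nu_{y_{j+1}}\quad\text{for } j\in[t]\:,
  \end{equation*}
  where $\nu_{y_{t+1}}=0=\nu_{z_{t+1}}$. With $\nu_0=1$ and
  $\nu_c=k+k'$ put $a_i=\nu_i-\nu_{i-1}$ for $i\in[c]$, and define
  \begin{equation*}
    \lambda=(k-a_1,\ldots,k-a_c,\mu'_1,\ldots,\mu'_t)\,,\quad
    \lambda'=(k'-a_1,\ldots,k'-a_c,\mu_1,\ldots,\mu_t)\:.
  \end{equation*}
  Extend the notation by setting $a_i=k-\lambda_i$ and
  $a'_i=k'-\lambda'_i$ for all $i\in[c+t]$; thus $a'_i=a_i$ holds for
  $i\le c$. For a set $S$ of indices write $a_S=\sum_{i\in S}a_i$.

  One has $a_{[c]}=k+k'-1$, $\sum\mu_j=k$, and $\sum\mu'_j=k'$. The
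  equality $(\xi,\xi)=(\omega,\omega)$ says that $(\nu,\nu)=2\nu_1$,
  which expands to
  \begin{equation}
    \label{eq:quad}
    \sum_{i=1}^c a_i^2+\sum_{j=1}^t\mu_j^2+\sum_{j=1}^t(\mu'_j)^2
    \:=\: 2kk'+1\:.
  \end{equation}
  In terms of $\lambda$ and $\mu$, the pair considered in \cite{GNW2},
  these relations give
  \begin{equation}
    \label{eq:sums}
    \sum\lambda_i=(c-1)k+1 \quad\text{and}\quad
    \sum\lambda_i^2+\sum\mu_j^2=(c-2)k^2+2k+1\:.
  \end{equation}

  A direct computation yields $(\xi,\ee_i-\ee_l)=\lambda_i-\lambda_l$.
  Thus, replacing $\xi$ by $\sigma\xi$ for $\sigma\in\Sym$ leaves $k$
  and $\mu$ unchanged and permutes the entries of $\lambda$ according
  to $\sigma$. By moving an entry to the last or the first position
  one gets
  \begin{equation}
    \label{eq:range}
    0\le\lambda_i\,,\qquad\text{and}\qquad
    \lambda_i\le k \ \text{ if } \ k\ge 1\:.
  \end{equation}
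  By the mirror image, the $\mu_j$ are non-negative too.
\end{ipg}

The next two statements are what we need to know about licci ideals.
The algebras in them carry a homological degree and a second grading,
by the root lattice, to which we refer as the \emph{multidegree}. For
a set $S$ of indices, $\e_S$ denotes the product of the $\e_i$ with
$i\in S$. Finally, set
\begin{equation*}
  \delta=(\ee_1-\xi)+\cdots+(\ee_c-\xi)\:.
\end{equation*}

\begin{prp}
  \label{prp:models}
  For every field $\kk$ and every $\xi\in W\omega$ there are
  multigraded, graded-commutative $\kk$-algebras $\A(\xi)$ and
  $\A'(\xi)$, with elements $\e_i\in\A_1(\xi)$ and
  $\e'_i\in\A'_1(\xi)$ of multidegrees $\ee_i-\xi$ and $\ee'_i-\xi$
  for $i\in[c+t]$, such that the following assertions and their mirror
  images hold.
  \begin{enumerate}
  \item[(a)] One has $\A(\xi)=0$ if and only if $k=0$.
  \item[(b)] For $\gamma\ne z_1$ there is an isomorphism of algebras
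    $\A(\xi)\to\A(s_\gamma\xi)$ that takes multidegree $m$ to
    $s_\gamma m$. If $s_\gamma\in\Sym$, then it maps $\e_i$ to
    $\pm\e_{s_\gamma(i)}$.
  \end{enumerate}
  Moreover, if $k+k'>0$, then:
  \begin{enumerate}
  \item[(c)] For complementary subsets $S$ and $T$ of $[c]$ one has
    $\e_S\ne 0$ if and only if $\e'_T=0$.
  \item[(d)] Every multidegree that occurs in $\A'_i(\xi)$ is that of
    a nonzero element $\e'_T$ with $T\subseteq[c]$ and $|T|=i$, or it
    equals $\delta-m$ for a multidegree $m$ that occurs in
    $\A_{c-i+1}(\xi)$.
  \item[(e)] If $\e'_S\e'_{c+j}\ne 0$ holds for some $S\subseteq[c]$
    and $j\in[t]$, then one has $\e_S\cdot\A_{c-|S|}(\xi)\ne 0$.
  \end{enumerate}
\end{prp}

\begin{proof}
  See \ref{prf:models}.
\end{proof}

\begin{prp}
  \label{prp:licci}
  Let $I\subset Q$ be a licci ideal of grade $c\ge 2$. For some $t$
  and some $\xi\in W\omega$, the algebra $\Tor^Q(Q/I,\kk)$ is
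  isomorphic to $\A(\xi)$.
\end{prp}

\begin{proof}
  See \ref{prf:licci}.
\end{proof}

\section{Licci ideals: Non-vanishing of products}
\label{sec:licci}

\noindent
Adopt Setup~\ref{stp:graph} and the notation from \ref{num}. For
$\xi\in W\omega$, an integer $j$, and an element $m$ of the root
lattice set
\begin{align*}
  \Phi_j(m)&=(m,m)-2m_{z_1}+2j\bigl((m,\xi)+k\bigr)+j(j-1)\:,\\
  \Phi'_j(m)&=(m,m)-2m_{y_1}+2j\bigl((m,\xi)+k'\bigr)+j(j-1)\:.
\end{align*}

\begin{lem}
  \label{lem:Phi}
  The following assertions hold.
  \begin{enumerate}
  \item[(a)] For $\gamma\ne z_1$, the number $\Phi_j(m)$ does not
    change when $\xi$ and $m$ are replaced by $s_\gamma\xi$ and
    $s_\gamma m$.
  \item[(b)] If $S\subseteq[c+t]$ has $s$ elements and $m$ is the
    multidegree of $\e_S$, then one has
    $\Phi_j(m)=(j-s)\bigl(2(k-a_S)+j-s-1\bigr)$. In particular,
    \begin{equation*}
      \Phi_s(m)=0\qquad\text{and}\qquad\Phi_{s-1}(m)=2(a_S-k+1)\:.
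    \end{equation*}
  \item[(c)] One has $\Phi'_{c-j}(\delta-m)=\Phi_j(m)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a): The reflection preserves the form and does not change
  coefficients of $\alpha_{z_1}$.

  (b): Set $\delta_i=\ee_i-\xi$; the coefficient of $\alpha_{z_1}$ in
  $\delta_i$ is $k$. One has $(\delta_1,\xi)=-\nu_1=-(a_1+1)$, and the
  action of $\Sym$ yields $(\delta_i,\xi)=-(a_i+1)$ for all $i$. As
  $\ee_i$ and $\xi$ have the same norm, and $\delta_i-\delta_l$ is a
  real root for $i\ne l$, it follows that
  \begin{equation*}
    (\delta_i,\delta_i)=2(a_i+1)\qquad\text{and}\qquad
    (\delta_i,\delta_l)=a_i+a_l+1\:.
  \end{equation*}
  For $m=\sum_{i\in S}\delta_i$ one now has $(m,m)=2sa_S+s(s+1)$,
  $m_{z_1}=sk$, and $(m,\xi)=-a_S-s$. Substitute these values.

  (c): The weight $\ee_1+\cdots+\ee_c$ pairs to $1$ with
  $\alpha_{y_1}$ and $\alpha_{z_1}$ and to $0$ with the other simple
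  roots, so $(\delta,m)=m_{y_1}+m_{z_1}-c(m,\xi)$. Therefore
  \begin{equation*}
    \Phi'_{c-j}(\delta-m)
    =\Phi'_{c-j}(\delta)+(m,m)-2m_{z_1}+2j(m,\xi)\:.
  \end{equation*}
  The mirror image of (b), applied to the set $[c]$ with
  $a'_{[c]}=k+k'-1$, gives $\Phi'_{c-j}(\delta)=2jk+j(j-1)$.
\end{proof}

\begin{thm}
  \label{thm:bound}
  Let $\xi\in W\omega$. Every multidegree $m$ that occurs in
  $\A_i(\xi)$ satisfies
  \begin{equation*}
    \Phi_i(m)\le 0\qquad\text{and}\qquad\Phi_{i-1}(m)\le 0\:.
  \end{equation*}
  The same inequalities hold for $\A'_i(\xi)$ with $\Phi'$ in place of
  $\Phi$.
\end{thm}

\begin{proof}
  We prove both assertions together by induction on the depth of
  $\xi$. For $\xi=\omega$ both algebras are zero. Suppose that
  $(\xi,\alpha_\gamma)<0$ holds, so that $s_\gamma\xi$ has smaller
  depth. By Proposition~\ref{prp:models}(b) and
  Lemma~\ref{lem:Phi}(a), the assertion about $\A(\xi)$ follows if
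  $\gamma\ne z_1$, and the assertion about $\A'(\xi)$ follows if
  $\gamma\ne y_1$. Up to mirror image, the only case that remains is
  \begin{equation*}
    (\xi,\alpha_{y_1})<0\qquad\text{and}\qquad
    (\xi,\alpha_\gamma)\ge 0\ \text{ for all }\gamma\ne y_1\:,
  \end{equation*}
  and here the assertion about $\A(\xi)$ is already known. In this
  case one has $k'\ge 1$, and the sequences $\lambda'$ and $\mu'$ are
  non-increasing. In view of \eqref{eq:range} this gives
  \begin{equation*}
    \tag{1}
    0\le a_1\le\cdots\le a_c\,,\quad 0\le\mu_j\le k'-a_c\,,
    \quad\text{and}\quad 0\le\mu'_j\le\mu'_1\:.
  \end{equation*}

  Apply Proposition~\ref{prp:models}(d). A multidegree $\delta-m$ with
  $m$ occurring in $\A_{c-i+1}(\xi)$ satisfies the desired
  inequalities by Lemma~\ref{lem:Phi}(c). By Lemma~\ref{lem:Phi}(b),
  so does the multidegree of $\e'_T$ for $T\subseteq[c]$ with
  $a_T<k'$. Thus it suffices to show that $\e'_T=0$ holds for every
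  $T\subseteq[c]$ with $d=a_T-k'\ge 0$.

  Such a set $T$ is not empty; let $l$ be its largest element and set
  $S=[c]\setminus T$. One has $a_S=k-1-d$, in particular $k\ge 1$. We
  claim that $\mu'_1>k-a_l$ holds. If not, then \eqref{eq:quad} and
  (1) yield
  \begin{align*}
    2kk'+1&\le a_ca_S+a_la_T+k(k'-a_c)+k'(k-a_l)\\
          &=2kk'-a_c(d+1)+a_ld\\
          &\le 2kk'\:,
  \end{align*}
  which is absurd. The claim says that $\lambda_{c+1}>\lambda_l$.
  Hence, for the transposition $\sigma\in\Sym$ of $l$ and $c+1$, the
  weight
  \begin{equation*}
    \sigma\xi=\xi+(\lambda_{c+1}-\lambda_l)(\ee_l-\ee_{c+1})
  \end{equation*}
  has smaller depth than $\xi$. The passage from $\xi$ to $\sigma\xi$
  does not change $k$ or $a_S$, so it does not change
  $a_T-k'=k-1-a_S=d$. By the induction hypothesis and
  Lemma~\ref{lem:Phi}(b), one has $\e'_T=0$ in $\A'(\sigma\xi)$. Now
  parts (c), (b), and again (c) of Proposition~\ref{prp:models} show
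  in turn that $\e_S\ne 0$ in $\A(\sigma\xi)$, that $\e_S\ne 0$ in
  $\A(\xi)$, and that $\e'_T=0$ in $\A'(\xi)$.
\end{proof}

For $c=3$, criteria of the following kind were obtained in
\cite{GNW2}.

\begin{cor}
  \label{cor:products}
  Let $\xi\in W\omega$ have $k\ge 1$, and let $S\subseteq[c+t]$ have
  at most $c$ elements.
  \begin{enumerate}
  \item[(a)] One has $\e_S\ne 0$ in $\A(\xi)$ if and only if $a_S<k$.
  \item[(b)] If $|S|<c$ and $a_S<\mu_j$ holds for some $j$, then one
    has $\e_S\cdot\A_{c-|S|}(\xi)\ne 0$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Through the action of $\Sym$ one may assume that $S\subseteq[c]$;
  set $T=[c]\setminus S$.

  (a): If $a_S\ge k$, then Theorem~\ref{thm:bound} and
  Lemma~\ref{lem:Phi}(b) yield $\e_S=0$. If $a_S<k$, then one has
  $a_T\ge k'$, and the same results yield $\e'_T=0$. This means that
  $\e_S\ne 0$, by Proposition~\ref{prp:models}(c).

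  (b): If $k'=0$, then $\A'(\xi)$ is zero, so
  Proposition~\ref{prp:models}(c) gives $\e_S\e_T=\pm\e_{[c]}\ne 0$.
  Assume that $k'\ge 1$. One has $a'_S+a'_{c+j}=a_S+k'-\mu_j<k'$, so
  the mirror image of (a) gives $\e'_S\e'_{c+j}\ne 0$. Now apply
  Proposition~\ref{prp:models}(e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  By Proposition~\ref{prp:licci} one may assume that $\A=\A(\xi)$, and
  $k\ge 1$ holds as $\A$ is not zero. Arrange the entries of $\lambda$
  and $\mu$ in a single non-increasing sequence
  $k-b_1\ge k-b_2\ge\cdots$. By \eqref{eq:range} one has
  $0\le b_i\le k$, and \eqref{eq:sums} yields
  \begin{equation*}
    \sum_i(k-b_i)=ck+1\qquad\text{and}\qquad
    \sum_i(k-b_i)b_i=2k^2-k-1\:.
  \end{equation*}
  We claim that $b=b_1+\cdots+b_p$ is less than $k$. If not, then
  $pb_p\ge k$ holds, and as $c-p\ge p$ one gets the contradiction
  \begin{align*}
    \sum_i(k-b_i)b_i
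    &\ge\sum_{i\le p}(k-b_p)b_i+b_p\sum_{i>p}(k-b_i)\\
    &=(k-b_p)b+b_p\bigl((c-p)k+1+b\bigr)\\
    &\ge kb+(c-p)b_pk\ \ge\ 2k^2\:.
  \end{align*}

  For $j\ne l$ one has $(k-\mu_j)+(k-\mu_l)\ge k$, so at most one of
  the first $p$ terms of the sequence comes from $\mu$. If none does,
  then there is a set $S$ with $p$ elements and $a_S=b<k$, and
  Corollary~\ref{cor:products}(a) gives $(\A_1)^p\ne 0$. If $\mu_j$ is
  among them, then there is a set $S$ with $p-1$ elements and
  $a_S+k-\mu_j<k$, and Corollary~\ref{cor:products}(b) gives
  $(\A_1)^{p-1}\cdot\A_{c-p+1}\ne 0$.

  For $c\ge 4$ one has $p\ge 2$, so $I$ is not Golod; see \ref{golod}.
\end{proof}

\section{Height 3: Construction of Golod ideals}
\label{sec:three}

\noindent
This section contains the proof of Theorem~\ref{thm:B}; the notation
of the previous two sections is not in force. We carry out four basic
double links over a polynomial extension of $Q$, where a bigrading
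leaves no room for Massey products, and then specialize.

\begin{stp}
  \label{stp:three}
  Let $Q$ be Gorenstein, $I$ an unmixed ideal of height $3$, and
  $r_1,r_2,r_3$ a regular sequence in $I\cap\mfm^2$. Let $P$ be the
  polynomial ring over $Q$ in ten variables with bidegrees
  \begin{equation*}
    X_1,X_2,W_1,W_2\colon\ (0,1)\,,\qquad
    a_1,a_2,b_1,b_2,f\colon\ (1,0)\,,\qquad u\colon\ (2,0)\:.
  \end{equation*}
  Let $\mfM$ be the ideal generated by $\mfm$ and the variables. For
  $i=1,2$ set
  \begin{gather*}
    x_i=r_iX_i\,,\qquad w_i=r_iW_i\,,\qquad u_i=u+a_ib_i\,,\\
    g_i=a_ix_i+fw_i\,,\qquad h_i=ux_i+b_ig_i=u_ix_i+fb_iw_i\:,
  \end{gather*}
  and define bigraded ideals
  \begin{equation*}
    I_1=(\bx)+fIP\,,\quad I_2=(\bg)+uI_1\,,\quad
    D=(h_1,h_2,u_2w_1,u_1w_2)+u_1u_2IP\:.
  \end{equation*}
  One has $I_2=(\bg)+(\bh)+ufIP$ and $u_ig_i=a_ih_i+ufw_i$, and
  therefore
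  \begin{equation}
    \label{eq:common}
    (\bh)+ufD\:=\:(\bh)+u_1u_2I_2\:.
  \end{equation}
  Let $\pi\colon P\to Q$ be the $Q$-algebra homomorphism that sends
  $X_i$, $W_i$, $a_i$, and $b_i$ to $r_i$, and sends $f$ to $r_3$ and
  $u$ to $r_3^2$. The ideal displayed in Theorem~\ref{thm:B} is
  $\pi(D)$.
\end{stp}

\begin{lem}
  \label{lem:specialize}
  The four sequences
  \begin{equation*}
    x_1,x_2,f\,;\qquad g_1,g_2,u\,;\qquad h_1,h_2,u_1u_2\,;\qquad
    h_1,h_2,uf
  \end{equation*}
  are regular, and so are their images in $Q$. The ideal $\pi(D)$ is
  evenly linked to $I$, and one has $\Tor^P_i(P/D,Q)=0$ for $i>0$.
\end{lem}

\begin{proof}
  One has $\pi(x_i)=r_i^2$ and $\pi(g_i)=r_i^3+r_i^2r_3$, while
  \begin{equation*}
    \pi(u_i)=r_i^2+r_3^2\qquad\text{and}\qquad
    \pi(h_i)=r_i^2\pi(u_i)+r_i^3r_3\:.
  \end{equation*}
  From these formulas one sees that a prime ideal that contains the
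  image of one of the four sequences contains $r_1,r_2,r_3$. Thus the
  images are regular sequences. The kernel of $P_{\mfM}\to Q$ is
  generated by a regular sequence, so the sequences themselves are
  regular in $P_{\mfM}$ and, being homogeneous, in $P$.

  Let $J$ be the ideal in \eqref{eq:common}. In the chain
  $IP,I_1,I_2,J$ each ideal is a basic double link of the previous
  one, and $J$ is also a basic double link of $D$. The same holds for
  the images in $Q$, so $\pi(D)$ is evenly linked to $I$ by \ref{bdl}.
  Finally, $\Tor^P_{>0}(-,Q)$ vanishes on $P/IP$ and on the quotients
  of $P$ by the four sequences. By \eqref{eq:bdl1} it vanishes,
  successively, on $P/I_1$, $P/I_2$, $P/J$, and $P/D$.
\end{proof}

For a bigraded $P$-module $M$, let $\T(M)$ be the bigraded vector
space $\bigoplus_i\Tor^P_i(M,\kk)$.

\begin{lem}
  \label{lem:degrees}
  The space $\T(D)$ is concentrated in the set of bidegrees
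  \begin{equation*}
    \Sigma=\{(2,1),\,(3,2),\,(4,0),\,(4,1),\,(5,2)\}\:.
  \end{equation*}
\end{lem}

\begin{proof}
  The space $\T(IP)$ sits in bidegree $(0,0)$. If an ideal is
  generated by a regular sequence of two elements of bidegree $d$,
  then $\T$ has rank $2$ in bidegree $d$ and rank $1$ in bidegree
  $2d$. Apply \eqref{eq:bdl2} twice. The first application shows that
  $\T(I_1)$ has rank at most $2,1,2,1$ in the bidegrees $(0,1)$,
  $(0,2)$, $(1,1)$, $(1,2)$, and that it otherwise sits in bidegree
  $(1,0)$. The second application gives the first row of the following
  table of upper bounds. An asterisk means that no bound is claimed,
  and the spaces vanish in all bidegrees that are not listed.
  \begin{equation*}
    \begin{array}{r|ccccccc}
      &(1,1)&(2,1)&(2,2)&(3,0)&(3,1)&(3,2)&(4,2)\\
      \hline
      \T(I_2)&2&2&2&\ast&4&1&1\\
      \T(I_2/(\bh))&2&0&2&\ast&4&1&2
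    \end{array}
  \end{equation*}
  For the second row, note that $\T((\bh))$ has rank $2$ in bidegree
  $(2,1)$ and rank $1$ in bidegree $(4,2)$. The coefficient of $uX_i$
  in $h_i$ is the regular element $r_i$, and in $h_{3-i}$ it is $0$.
  In an element of $\mfM I_2$ this coefficient belongs to $\mfm r_i$.
  Thus $h_1$ and $h_2$ are linearly independent in $I_2/\mfM I_2$, and
  $\T((\bh))\to\T(I_2)$ is bijective in bidegree $(2,1)$. The second
  row follows.

  By \eqref{eq:common} the module $D/(\bh)$ is isomorphic to
  $I_2/(\bh)$ with bidegrees raised by $(1,0)$. Hence $\T(D/(\bh))$
  sits in $\Sigma\cup\{(4,2)\}$ and has rank at most $1$ in bidegree
  $(4,2)$. By the long exact sequence for $(\bh)\subset D$, it now
  suffices to show that the map
  $\Tor^P_1((\bh),\kk)\to\Tor^P_1(D,\kk)$ is zero. That is, the Koszul
  relation on $h_1,h_2$ must be shown to be an $\mfM$-linear
  combination of relations among generators of $D$.

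  Choose generators of $D$ that include $h_i$, $h'_i=u_{3-i}w_i$, and
  $h''_i=u_1u_2r_i$ for $i=1,2$, and denote the corresponding basis
  vectors by brackets. The following are relations:
  \begin{align*}
    \sigma_i&=u_{3-i}[h_i]-fb_i[h'_i]-X_i[h''_i]\:,\\
    \rho&=b_2w_2[h_1]-b_1w_1[h_2]+b_1x_2[h'_1]-b_2x_1[h'_2]\:,\\
    \tau&=r_2[h''_1]-r_1[h''_2]\:.
  \end{align*}
  One has
  $h_2[h_1]-h_1[h_2]=x_2\sigma_1-x_1\sigma_2+f\rho+X_1X_2\tau$, as
  desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  In view of Lemma~\ref{lem:specialize} it remains to prove that
  $\pi(D)$ is Golod. Let $K$ be the acyclic closure of $\kk$ over $Q$.
  Its tensor product over $Q$ with the Koszul complex on the ten
  variables is a bigraded DG algebra resolution $K'$ of $\kk$ over
  $P$. By Lemma~\ref{lem:degrees} the homology of $K'/DK'$ in positive
  degrees sits in the bidegrees $\Sigma$; choose a homogeneous basis
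  for it.

  A sum of two or more elements of $\Sigma$ equals $(4,2)$ or $(5,3)$
  or has first coordinate at least $6$, so it is not in $\Sigma$. One
  can, therefore, construct a bihomogeneous trivial Massey operation
  on $K'/DK'$ by induction on the length $n$ of the sequence: for
  $n\ge 2$ the right-hand side of \eqref{eq:massey} is a cycle of
  positive homological degree with bidegree outside $\Sigma$, hence a
  boundary.

  The images under $\pi$ of the variables lie in $\mfm^2$, so $\pi$
  extends to a morphism of DG algebras $K'\to K$ that is the identity
  on $K$ and sends the ten exterior generators into $\mfm K_1$. It
  maps all elements of nonzero bidegree into $\mfm K$. By the
  vanishing of Tor in Lemma~\ref{lem:specialize}, the induced morphism
  $K'/DK'\to K/\pi(D)K$ is a quasi-isomorphism. It thus carries our
  operation to a trivial Massey operation with values in
  $\mfm(K/\pi(D)K)$, and $\pi(D)$ is Golod by \ref{golod}.
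\end{proof}

\section{The Golod question}
\label{sec:summary}

\begin{smr}
  Let $Q$ be a Gorenstein local ring with infinite residue field, and
  let $1\le c\le\dim Q$. Every unmixed ideal of height $c$ in $Q$ is
  linked to a Golod ideal if and only if $c\le 3$. Indeed, the cases
  $c\le 2$ are in \cite{Som}, the case $c=3$ is Theorem~\ref{thm:B},
  and Theorem~\ref{thm:A} covers $c\ge 4$. The last two results need
  no assumption on the residue field.

  If $Q$ is regular, then Theorem~\ref{thm:A} also shows that a Golod
  ring $Q/I$, with $I\subseteq\mfm^2$ of height at least $4$, is never
  licci.
\end{smr}

The only linkage class that we have shown to be free of Golod ideals
is that of the complete intersections. Our methods do not decide the
following.

\begin{qst}
  In a regular local ring, is there a perfect ideal of grade at least
  $4$ that is neither licci nor linked to a Golod ideal?
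\end{qst}

\appendix
\section*{Appendix. Tor algebras attached to weights---proofs}
\setcounter{section}{1}
\setcounter{thm}{0}

\noindent
The idea of realizing a pair of linked ideals by coordinates of one
vector in a Kac--Moody representation is taken from \cite{GNW1,GNW2}.
The deformations that we use are variants of the generic links of
\cite{HU}.

\begin{stp}
  \label{stp:rep}
  Adopt Setup~\ref{stp:graph}. Let $E_\gamma$ and $F_\gamma$ be the
  Chevalley generators, and let $L$ be the $\ZZ$-form of the
  irreducible module of highest weight $\omega$ that is generated,
  under their divided powers, by a highest weight vector $v_\omega$.
  For a ring $R$, let $G(R)$ be the group of automorphisms of
  $L\otimes R$ generated by $\exp(rE_\gamma)$ and $\exp(rF_\gamma)$
  for $r\in R$. The element
  $\dot s_\gamma=\exp(E_\gamma)\exp(-F_\gamma)\exp(E_\gamma)$ permutes
  the weight spaces according to $s_\gamma$. Conjugation by such
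  elements yields \emph{root elements} $\exp(rE_\beta)$ for all real
  roots $\beta$; the sign of $E_\beta$ plays no role. For
  $\xi\in W\omega$ the weight space has rank $1$; fix a generator
  $v_\xi$.

  The elements of $G(R)v_\omega$ are called \emph{orbit vectors}. They
  are preserved by base change and, through the copy of
  $\operatorname{SL}_2$ at the vertex $1$, under multiplication by
  units. For an orbit vector $v$, let $f_i$ and $f'_i$ be the
  coefficients of $v_{\ee_i}$ and $v_{\ee'_i}$ in $v$, and set
  \begin{equation*}
    \bx(v)=f_1,\ldots,f_c\,,\quad I(v)=(f_1,\ldots,f_{c+t})\,,\quad
    I'(v)=(f'_1,\ldots,f'_{c+t})\:.
  \end{equation*}
  We call $v$ \emph{regular} if $\grade(\bx(v))\ge c$.
\end{stp}

\begin{ipg}
  \label{action}
  The $\ee_i$ are exactly the weights $\eta$ of $L$ with
  $(\omega-\eta)_{z_1}=0$, and their weight spaces form the standard
  representation for the $y$-path. This has the following
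  consequences, and their mirror images.

  (a) For $\gamma\ne z_1$ the operators $\exp(rE_\gamma)$ and
  $\exp(rF_\gamma)$ do not change $I(v)$. Those along the $y$-path act
  on $(f_1,\ldots,f_{c+t})$ by elementary matrices, and they generate
  all elementary matrices.

  (b) For $\gamma\notin\{y_1,z_1\}$ these operators do not change the
  ideal $(\bx(v))$.

  (c) Root elements for negative roots act unitriangularly on the
  coordinates in question, so they change none of the ideals
  $(\bx(v))$, $I(v)$, and $I'(v)$.
\end{ipg}

\begin{lem}
  \label{lem:plucker}
  Let $v$ be an orbit vector, let $g$ be a product of operators
  $\exp(rE_{y_1})$ and $\exp(rF_{y_1})$, and mark the coordinates of
  $gv$ with a tilde. One has $\tilde f_i=f_i$ for $i<c$, and
  \begin{equation*}
    \tilde f_c\,f'_j\equiv f_c\,\tilde f'_j
    \mod(f_1,\ldots,f_{c-1})\quad\text{for all } j\in[c+t]\:.
  \end{equation*}
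\end{lem}

\begin{proof}
  The first assertion and the congruences for $j\le c$ are clear. The
  elements $\dot s_{z_2},\ldots,\dot s_{z_t}$ commute with $g$, fix
  $f_1,\ldots,f_c$, and permute $f'_{c+1},\ldots,f'_{c+t}$ up to sign,
  so one may assume that $j=c+1$. Let $h$ be the coordinate of $v$ of
  weight $\ee'_{c+1}-\alpha_{y_1}$. For a suitable choice of sign of
  $h$, the operator $g$ acts on the pairs $(f_c,f_{c+1})$ and
  $(f'_{c+1},h)$ by the same matrix. It is, therefore, enough to show
  that $f_ch-f_{c+1}f'_{c+1}$ lies in $(f_1,\ldots,f_{c-1})$.

  The vertices $1,\ldots,c-1,y_1,z_1$ span a diagram $\Delta$ of type
  $\mathrm{D}_{c+1}$. The weight spaces of $L$ for the weights $\eta$
  with $\omega-\eta$ supported on $\Delta$ form the vector
  representation $V$ of the corresponding orthogonal Lie algebra. The
  Weyl group of $\Delta$ permutes the weights of $V$ transitively, so
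  the invariant quadratic form on $V$ can be scaled to read
  \begin{equation*}
    q=\pm f_1h_1\pm\cdots\pm f_{c-1}h_{c-1}+f_ch-f_{c+1}f'_{c+1}\:,
  \end{equation*}
  where $h_1,\ldots,h_{c-1}$ are the remaining coordinates. We show
  that $q$ vanishes on the component of $v$ in $V$. Every orbit vector
  is a specialization of one over a polynomial ring over $\ZZ$, so one
  may work over a field of characteristic $0$. There $v\otimes v$ lies
  in the submodule generated by $v_\omega\otimes v_\omega$, which is
  spanned by monomials in the $F_\gamma$ applied to that vector. Hence
  the component of $v\otimes v$ in $V\otimes V$ is obtained from
  $v_\omega\otimes v_\omega$ by the operators $F_\gamma$ with
  $\gamma\in\Delta$. The invariant bilinear form vanishes on all such
  vectors.
\end{proof}

\begin{lem}
  \label{lem:step}
  Let $R$ be a regular ring and $v$ an orbit vector over $R$ such that
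  $(\bx(v);I(v),I'(v))$ is a linked triple. Let $Y_0,\ldots,Y_{c-1}$
  be variables, set
  \begin{equation*}
    b=\prod_{i=1}^{c-1}\exp(Y_iE_{\ee_i-\ee_c})\:,
  \end{equation*}
  and let $g$ be one of $\exp(Y_0E_\gamma)$, $\exp(Y_0F_\gamma)$, and
  $\exp(Y_0E_\gamma)\dot s_\gamma$ for some vertex $\gamma$. The
  vector $gbv$ then defines a linked triple in
  $R[Y_0,\ldots,Y_{c-1}]$.
\end{lem}

\begin{proof}
  By \ref{action} the operator $b$ changes none of the three ideals,
  and neither does $g$ if $\gamma\notin\{y_1,z_1\}$. By symmetry,
  assume that $\gamma=y_1$. Let $f_i$ and $f'_j$ be the coordinates of
  $bv$, and mark those of $gbv$ with a tilde. Set $I=I(bv)=I(gbv)$.

  The operator $b$ adds $\pm Y_if_c$ to the $i$th coordinate for
  $i<c$. A prime ideal that contains $f_1,\ldots,f_{c-1}$ has height
  at least $c$ if it contains $f_c$. Otherwise it has height at least
  $c-1$, as these elements become variables when $f_c$ is inverted.
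  Thus the quotient $C$ of the polynomial ring by
  $(f_1,\ldots,f_{c-1})$ is Cohen--Macaulay or zero, and $f_c$ is a
  non-zerodivisor in $C$. The element $\tilde f_c$ is a polynomial in
  $Y_0$ with $\pm f_c$ among its coefficients, so it is a
  non-zerodivisor in $C$ as well. In particular, $gbv$ is regular.

  For every non-zerodivisor $r$ in $IC$ one has $rC:IC=r(IC)^{-1}$.
  Therefore the fractions $f'_j/f_c$ generate $(IC)^{-1}$. By
  Lemma~\ref{lem:plucker} they equal the fractions
  $\tilde f'_j/\tilde f_c$, and it follows that $I'(gbv)$ is
  $(\bx(gbv)):I$. Now apply \ref{triple}(a).
\end{proof}

\begin{lem}
  \label{lem:invariance}
  Let $v$ be a regular orbit vector over a ring $R$.
  \begin{enumerate}
  \item[(a)] The triple $(\bx(v);I(v),I'(v))$ is linked.
  \item[(b)] If $R$ is local with residue field $\kk$, then the
    algebra $\Tor^R(R/I(v),\kk)$, together with the classes of the
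    $f_i$, depends up to isomorphism only on the image $\bar v$ of $v$
    in $L\otimes\kk$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a): Write $v$ as a word in the generators of $G(R)$ applied to
  $v_\omega$. Replace the parameter of each factor by a new variable,
  and insert to the right of each factor a copy of $b$, also in new
  variables. This produces an orbit vector $w$ over a polynomial ring
  $\ZZ[Y]$ that specializes to $v$. The three ideals of $v_\omega$ are
  unit ideals and form a linked triple. By Lemma~\ref{lem:step} the
  vector $w$ defines a linked triple, and by \ref{triple}(b) so does
  $v$.

  (b): Lemma~\ref{lem:step} also shows that $w$ is regular over
  $\kk[Y]$. Translate the variables so that the composite
  $\ZZ[Y]\to R\to\kk$ becomes evaluation at the origin. Over $\kk[Y]$
  one then has $w=h(Y)\bar v$ with $h(Y)\in G(\kk[Y])$ and $h(0)=1$.
  By \ref{triple}(b), the Tor algebra of $v$ and the Tor algebra of
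  $h(Y)\bar v$ at the origin are both isomorphic to
  $\Tor^{\ZZ[Y]}(\ZZ[Y]/I(w),\kk)$.

  A second regular orbit vector with image $\bar v$ gives in the same
  way a vector $h_1(Z)\bar v$ over a ring $\kk[Z]$. Consider
  $h(Y)h_1(Z)\bar v$ over $\kk[Y,Z]$ localized at the origin. It
  specializes to $h(Y)\bar v$ and to $h_1(Z)\bar v$. It is regular, as
  it is regular modulo the regular sequence $Z$. By (a) and
  \ref{triple}(b), its Tor algebra maps isomorphically to the Tor
  algebras of both specializations, and these maps respect the classes
  of the $f_i$.
\end{proof}

\begin{ipg}[Proof of Proposition~\ref{prp:models}]
  \label{prf:models}
  A \emph{model} of $\xi$ is a regular orbit vector of the form
  \begin{equation*}
    v=\exp(Y_1E_{\beta_1})\cdots\exp(Y_nE_{\beta_n})\,v_\xi
    \quad\text{over}\quad P=\kk[Y_1,\ldots,Y_n]\:,
  \end{equation*}
  with real roots $\beta_i$. Give $Y_i$ multidegree $\beta_i$; the
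  coordinates $f_i$ and $f'_i$ are then homogeneous of multidegrees
  $\ee_i-\xi$ and $\ee'_i-\xi$. The vector $v_\omega$ is a model of
  $\omega$. If $v$ is a model of $\xi$, then Lemmas~\ref{lem:step} and
  \ref{lem:invariance}(a) show that
  \begin{equation}
    \label{eq:newmodel}
    \pm\exp(Y_0E_\gamma)\,\dot s_\gamma\,b\,v\:,
  \end{equation}
  formed with new variables, is a model of $s_\gamma\xi$; in it, an
  old variable of multidegree $\beta$ has multidegree $s_\gamma\beta$.
  Thus every $\xi\in W\omega$ has a model $v$. Regard $\kk$ as the
  residue field of $P$ at the origin, set
  \begin{equation*}
    \A(\xi)=\Tor^P(P/I(v),\kk)\quad\text{and}\quad
    \A'(\xi)=\Tor^P(P/I'(v),\kk)\:,
  \end{equation*}
  and let $\e_i$ and $\e'_i$ be the classes of $f_i$ and $f'_i$ (zero
  if the algebra is zero). These data do not depend on the model: for
  two models, the vector $h(Y)h_1(Z)v_\xi$ from the proof of
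  Lemma~\ref{lem:invariance}(b) has homogeneous coordinates, so the
  isomorphisms obtained there preserve multidegrees.

  (a): The ideal $I(v)$ fails to vanish at the origin if and only if
  $\xi$ is one of the $\ee_i$, that is, if and only if $k=0$.

  (b): For $\gamma\ne z_1$ the ideal $I$ of the model
  \eqref{eq:newmodel} is the extension of $I(v)$; see \ref{action}(a).
  If $s_\gamma\in\Sym$, then its generators agree with the $f_i$ up to
  signs, the permutation $s_\gamma$, and multiples of elements of
  $I(v)$ by the new variables.

  Assume now that $k+k'>0$. The sequence $\bx(v)$ then vanishes at the
  origin, so \ref{les} applies. The isomorphism
  $\Ext^c_P(P/(\bx),P)\cong P/(\bx)$ shifts multidegrees by $\delta$.
  Hence \eqref{eq:les} is a sequence of multigraded vector spaces when
  the dual of an element of multidegree $m$ is given multidegree
  $\delta-m$.

  (c): Distinct monomials in $\Lambda_i$ have distinct multidegrees,
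  so the kernels of $\Lambda\to\A(\xi)$ and $\Lambda\to\A'(\xi)$ are
  spanned by monomials. The claim follows as these kernels are
  orthogonal complements.

  (d): This is immediate from \eqref{eq:les}.

  (e): By comparing coefficients of $\alpha_{z_1}$ one sees that the
  multidegree of $\e'_S\e'_{c+j}$ does not occur in $\Lambda_{|S|+1}$.
  Thus $\eth(\e'_S\e'_{c+j})$ is a nonzero functional on
  $\A_{c-|S|}(\xi)$. By $\Lambda$-linearity it is, up to sign, the
  composite of multiplication by $\e_S$ with $\eth(\e'_{c+j})$. \qed
\end{ipg}

\begin{ipg}[Proof of Proposition~\ref{prp:licci}]
  \label{prf:licci}
  Let $I_0,\ldots,I_n=I$ be a chain of directly linked ideals with
  $I_0$ generated by a regular sequence $x_1,\ldots,x_c$. Choose $t$
  such that each ideal in the chain can be generated by $t$ elements.
  We first show, by induction on $l$, that $I_l$ equals $I(v)$ for
  some regular orbit vector $v$ over $Q$. By the symmetry of $\Gamma$,
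  this is equivalent to $I_l$ being $I'(v)$ for some such vector.

  By \ref{action}(a), operators along the $y$-path take $v_\omega$ to
  the vector
  \begin{equation*}
    v=x_1v_{\ee_1}+\cdots+x_cv_{\ee_c}+v_{\ee_{c+1}}\:,
  \end{equation*}
  which is regular and has $I'(v)=I_0$. Next assume that $I_l=I(v)$,
  and let $\bx$ be the sequence that links $I_l$ to $I_{l+1}$. As $Q$
  is local, $t$ of the coordinates $f_i$ generate $I_l$. By elementary
  operations one can move them to the last $t$ positions and then make
  the first $c$ coordinates equal to $\bx$. The resulting orbit vector
  $w$ is regular with $I(w)=I_l$, and Lemma~\ref{lem:invariance}(a)
  yields $I'(w)=(\bx):I_l=I_{l+1}$.

  Now write $I=I(v)$ with $v$ regular. The Kac--Moody group of
  $\Gamma$ over the field $\kk$ acts on $L\otimes\kk$, and it has a
  Birkhoff decomposition $\bigcup_{w\in W}U^-\dot wB^+$. Here $U^-$ is
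  generated by the root elements for negative real roots, and $B^+$
  stabilizes the line through $v_\omega$; see \cite{Tits} and
  \cite[Ch.~7]{Mar}. Hence there are $u\in U^-$ and $\xi\in W\omega$
  such that $u\bar v$ is a nonzero multiple of $v_\xi$. Lift $u$ to a
  product of root elements for negative roots over $Q$. Applying this
  lift to $v$, and multiplying by a unit, changes neither $(\bx(v))$
  nor $I(v)$; see \ref{action}(c). One may thus assume that
  $\bar v=v_\xi$. A model of $\xi$, localized at the origin, is a
  regular orbit vector with the same image in $L\otimes\kk$, so
  Lemma~\ref{lem:invariance}(b) gives $\Tor^Q(Q/I,\kk)\cong\A(\xi)$.
  \qed
\end{ipg}

\end{document}
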